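\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\VD}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathcal{D}b}
\newcommand{\Xf}{\widetilde{X}_f}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\DR}{\mathrm{DR}}
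\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Ish}{\mathsf{Ish}}
\newcommand{\RIhom}{\mathrm{R}\mathcal{I}hom}
\newcommand{\sHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Der}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dhol}{\mathrm{D}^{\mathrm{b}}_{\mathrm{hol}}(\cD_X)}
\newcommand{\DRc}{\mathrm{D}^{\mathrm{b}}_{\R\text{-}\mathrm{c}}}
\newcommand{\ERc}{\mathrm{E}^{\mathrm{b}}_{\R\text{-}\mathrm{c}}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Moderate growth and rapid decay via pseudoconvex sectors]
{Moderate Growth and Rapid Decay de Rham Complexes via Pseudoconvex Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hepler and Hohl showed that the moderate growth and rapid decay de Rham complexes of a holonomic $\cD$-module along a holomorphic function $f$ can be read off from its enhanced de Rham complex, and that duality exchanges them, as Sabbah had conjectured. We give a short proof of both statements which treats an arbitrary $f$ directly, with no reduction to normal crossings.

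The sectors cut out by $\arg f$ are pseudoconvex however singular $f$ is, and on such a sector a form with either growth condition is the product of a bounded form and a holomorphic function with that growth condition. This yields Dolbeault resolutions on the real blow-up, after which the statements can be checked on stalks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complex manifold $X$, the Riemann--Hilbert correspondence (\cite{Kas84}, \cite{Meb84}) recovers a regular holonomic $\cD_X$-module from its de Rham complex. This fails for irregular modules, since that complex does not record how fast solutions grow. Building on the theory of ind-sheaves \cite{KS01}, D'Agnolo and Kashiwara \cite{DK16} overcame the problem with the fully faithful enhanced de Rham functor
\[
\DR^\EE_X\colon \Dhol\hookrightarrow \ERc(\mathrm{I}\C_X).
\]

An older way to record growth is to fix a holomorphic function $f\colon X\to\C$, pass to the real blow-up $\Xf$, and form the de Rham complexes $\DR^\md_{\Xf}(\cM)$ and $\DR^\rd_{\Xf}(\cM)$ with coefficients of moderate growth and of rapid decay. To compare the two approaches is to fill in the dashed arrow of the diagram
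\[
\begin{tikzcd}
\Dhol\arrow{rr}{\DR^\EE_X}\arrow{rd}[swap]{\DR^\md_{\Xf},\ \DR^\rd_{\Xf}} && \ERc(\mathrm{I}\C_X)\arrow[dashed]{ld}\\
&\DRc(\C_{\Xf}).
\end{tikzcd}
\]
Following work of D'Agnolo--Kashiwara on curves \cite{DK20}, Hepler and Hohl \cite{HH25} did this in general. On the way they proved a conjecture of Sabbah (see \cite{Sab26}), which extends the dualities of Bloch--Esnault \cite{BE04} and Hien \cite{Hie09}.

\begin{thm}[{\cite[Theorem 1.2]{HH25}}]\label{thm:duality}
Let $X$ be a complex manifold and $f\colon X\to\C$ a holomorphic function. For $\cM\in\Dhol$ there is an isomorphism in $\DRc(\C_{\Xf})$, functorial in $\cM$,
\[
\DR^\rd_{\Xf}(\DD_X\cM)\simeq \VD_{\Xf}\DR^\md_{\Xf}(\cM).
\]
Here $\DD_X$ is the duality of $\cD_X$-modules and $\VD_{\Xf}$ is Verdier duality.
\end{thm}

To state their main theorem, let $X^*=X\setminus f^{-1}(0)$, and let $j\colon X^*_\infty\to X$ and $\tj\colon X^*_\infty\to\Xf$ be the inclusions of the bordered space $X^*_\infty=(X^*,X)$.

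\begin{thm}[{\cite[Theorem 1.3]{HH25}}]\label{thm:main}
Let $k$ be a field. For $K\in\EE^{\mathrm b}(\mathrm{I}k_X)$, define objects of $\Der(k_{\Xf})$ by
\[
K^{\md\,f}=\sh(\EE\tj_*\EE j^{-1}K),\qquad K^{\rd\,f}=\sh(\EE\tj_{!!}\EE j^{-1}K).
\]
They are $\R$-constructible if $K$ is. If $k=\C$ and $K=\DR^\EE_X(\cM)$ with $\cM\in\Dhol$, then, functorially in $\cM$,
\[
K^{\md\,f}\simeq\DR^\md_{\Xf}(\cM),\qquad K^{\rd\,f}\simeq\DR^\rd_{\Xf}(\cM).
\]
\end{thm}

The proof in \cite{HH25} is the only one we know in this generality; the recent paper \cite{Sab26} treats special cases of the duality and refers to \cite{HH25} for the rest. That proof passes twice through normal crossing divisors. For moderate growth, it builds an enhanced de Rham functor on $\Xf$. This needs a module structure, which is obtained from local resolutions of singularities, the tempered Grauert theorem and Mochizuki's direct image theorems \cite{Moc14}, and is then shown not to depend on the resolution. For duality, it adapts the duality of \cite{KS96} between derived categories of topological vector spaces to the real blow-up of a normal crossing divisor, and reaches general $f$ by resolution and d\'evissage.

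The purpose of this article is to prove both theorems without these constructions. We work on the sectors
\[
\{z \;;\; |z|<r,\ f(z)\neq0,\ |\arg f(z)|<r\}.
\]
Their topology can be complicated, but they are always pseudoconvex. The proof has three steps.
\begin{enumerate}
\item On a sector, dividing by a holomorphic function removes either growth condition. This function is a power of $f$ for moderate growth, and the inverse of a product $\prod_l(1+a_l/f)$ for rapid decay. The unweighted $L^2$ existence theorem for $\dbar$ then gives the Dolbeault lemma on $\Xf$ for both conditions at once.
\item By adjunction, the stalks of $K^{\md\,f}$ are limits of tempered de Rham cohomology groups of sectors. With (1), this is the moderate growth formula.
\item By (1), the duality morphism is, on stalks, a limit of inclusions of the continuous dual of a Fr\'echet complex into its algebraic dual. The closed range theorem shows that these are quasi-isomorphisms.
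\end{enumerate}
As in \cite{HH25}, we take for granted the foundations of enhanced ind-sheaves, including the constructibility of $\DR^\EE_X(\cM)$ and its compatibility with duality. These are deep results, whose own proofs use resolution theorems. What we need from them is listed in Section~\ref{sec:background}, and none of it refers to $f$ or to a real blow-up. We use no result of \cite{HH25} or \cite{Moc14}, and we do not use the duality theorems \cite[Theorem 6.1]{KS96} and \cite[Theorem 2.5.13]{KS16}.

Several ideas come from earlier work. The order of the argument (moderate growth, then duality, then rapid decay) is that of \cite{HH25}. Pairing flat functions with tempered distributions, and using constructibility to dispose of the topologies, is the method of Kashiwara--Schapira (\cite{KS96}, \cite[\S2.5]{KS16}). The closed range argument is classical and goes back to Serre \cite{Ser55}. Dolbeault lemmas with growth conditions are well known for normal crossing divisors (see \cite{Sab00}, \cite{Hie09}, \cite{Moc14}). H\"ormander's theorem was applied to tempered cohomology of pseudoconvex sets by Schapira \cite{Sch20} and Skoda \cite{Sko20}, and the moderate half of step (1) can also be deduced from \cite{Sch20}. The infinite product is modelled on the one used by Dixmier--Malliavin \cite{DM78}.

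\subsection*{Outline of the paper}
Section~\ref{sec:background} fixes notation and states the results we quote. Steps (1), (2) and (3) occupy Sections~\ref{sec:dolbeault}, \ref{sec:moderate} and \ref{sec:duality}, respectively. The last of these ends with the rapid decay formula.

\section{Background and notation}\label{sec:background}

\subsection{Ind-sheaves and enhanced ind-sheaves}
We follow \cite{KS90}, \cite{KS01} and \cite{DK16}. Sheaves are regarded as ind-sheaves in the usual way. This embedding has an exact left adjoint $\alpha$, which in turn has a left adjoint $\beta$. Sheaves of rings act on ind-sheaves through $\beta$, which we omit from tensor products. For a complex of ind-sheaves $G$ on a space $M$ and an open set $U\subset M$, we write $\RG(U;G)=\RHom(k_U,G)$. Then
\begin{equation}\label{eq:alpha}
\RG(M;\alpha G)\simeq\RG(M;G),\qquad H^l(\alpha G)_p\simeq\varinjlim_{U\ni p}H^l(U;G).
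\end{equation}
Indeed, $\RG(U;\alpha G)\simeq\RHom(\beta k_U,G)$, we have $\beta k_M=k_M$, and $k_{U'}\to k_U$ factors through $\beta k_U$ when $U'\Subset U$. For the inclusion of bordered spaces $i\colon(U,M)\to M$, one has $i^!\simeq i^{-1}$, $\EE i^!\simeq\EE i^{-1}$ and $\RR i_*i^{-1}\simeq\RIhom(k_U,\bullet)$.

Let $\Ish$ and $\sh=\alpha\circ\Ish$ be the ind-sheafification and sheafification functors of \cite{DK21}. For $\R$-constructible $K$ they are given by $\Ish K=\RIhom^\EE(k^\EE,K)$ and $\sh K=\sHom^\EE(k^\EE,K)$. Let $g$ be a semiproper morphism of subanalytic bordered spaces, for instance an inclusion $i$ as above with $M$ and $U$ subanalytic. We use the following facts.
\begin{itemize}
\item[(E1)] The functors $\EE g^{-1}$, $\EE g^!$, $\EE g_*$, $\EE g_{!!}$ and the duality $\VD^\EE$ preserve $\R$-constructibility. On $\R$-constructible objects, $\VD^\EE$ is an involution which exchanges $\EE g^{-1}$ with $\EE g^!$ and $\EE g_*$ with $\EE g_{!!}$ (\cite[Proposition 3.3.3]{DK19}).
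\item[(E2)] One has $\Ish\,\EE g_*\simeq\RR g_*\Ish$ and $\Ish\,\EE g^!\simeq g^!\,\Ish$. If $K$ is $\R$-constructible, then so is $\sh K$, and $\sh\,\VD^\EE K\simeq\VD\,\sh K$ (\cite[\S3]{DK21}, \cite[Theorem 6.6.4]{KS16}).
\end{itemize}

\subsection{\texorpdfstring{$\cD$}{D}-modules and tempered functions}
Let $X$ be a complex manifold of dimension $n$, and let $\Omega_X$ be its sheaf of holomorphic $n$-forms. Every $\cM\in\Dhol$ is locally isomorphic to a bounded complex of free $\cD_X$-modules of finite rank (see \cite{Kas03}).

Let $U\Subset X$ be open and subanalytic. A smooth function on $U$ is \emph{tempered} if each of its derivatives is $O(\dist(\cdot,X\setminus U)^{-N})$ for some $N$. A distribution on $U$ is \emph{tempered} if it extends to $X$. These are the sections over $U$ of the ind-sheaves $\cC^{\infty,\tp}$ and $\Db^\tp$.
\begin{itemize}
\item[(T)] Both ind-sheaves have no higher cohomology on such $U$ (\cite[\S7.2]{KS01}), and the inclusion of Dolbeault complexes $\cC^{\infty,\tp,(0,\bullet)}\to\Db^{\tp,(0,\bullet)}$ is a quasi-isomorphism (\cite[Theorem 10.5]{KS96}). See also \cite[\S1]{Sch20}.
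\end{itemize}
Either complex defines $\cO^\tp_X$. One sets $\Omega^\tp_X=\Omega_X\otimes_{\cO_X}\cO_X^\tp$ and $\DR^\tp_X(\cM)=\Omega^\tp_X\Lt_{\cD_X}\cM$.
\begin{itemize}
\item[(E3)] For $\cM\in\Dhol$, the object $\DR^\EE_X(\cM)$ is $\R$-constructible, and there are functorial isomorphisms
\[
\DR^\EE_X(\DD_X\cM)\simeq\VD^\EE\DR^\EE_X(\cM),\qquad \Ish\,\DR^\EE_X(\cM)\simeq\DR^\tp_X(\cM)
\]
(\cite[Theorems 9.3.2 and 9.4.8]{DK16}, \cite[\S\S7.2--7.3]{KS16}).
\end{itemize}

\subsection{The real blow-up and its sectors}
Let $f\colon X\to\C$ be holomorphic, $D=f^{-1}(0)$ and $X^*=X\setminus D$. The real blow-up $\Xf$ is the closure in $X\times S^1$ of the graph of $f/|f|$ on $X^*$. It is a subanalytic space, and the projection $\varpi\colon\Xf\to X$ is proper. Hence $X^*_\infty\simeq(X^*,\Xf)$, and $j=\varpi\circ\tj$. We set $\partial\Xf=\varpi^{-1}(D)$ and $\cR=\varpi^{-1}\cD_X$. For $V\subset\Xf$ we regard $V^*=V\cap X^*$ as a subset of $X$.

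No point of $\Xf$ lies over a component of $X$ on which $f$ vanishes identically, so we discard such components. In a chart around a point of $D$, \L ojasiewicz's inequality and the mean value theorem give $C,m>0$ such that, near that point,
\begin{equation}\label{eq:loj}
C^{-1}\dist(z,D)^m\le|f(z)|\le C\dist(z,D).
\end{equation}

Each $p\in\Xf$ has the following basis of subanalytic neighborhoods $V_r$, $0<r\ll1$, with $V_s\Subset V_r$ for $s<r$. Choose coordinates $z$ centered at $\varpi(p)$. If $p\in X^*$, let $V_r=\{|z|<r\}$. If $p\in\partial\Xf$, multiply $f$ by a constant of modulus one so that $p=(0,1)$, and let $V_r=\{(z,e^{i\theta})\in\Xf\,;\,|z|<r,\ |\theta|<r\}$. In this case
\[
V_r^*=\{z\;;\;|z|<r,\ f(z)\ne0,\ |\arg f(z)|<r\}.
\]

\begin{lemma}\label{lem:sector}
Let $p\in\partial\Xf$ and $0<s<r\ll1$. Then $V_r^*$ is pseudoconvex and $\operatorname{Re}f>0$ on it. There is $c>0$ such that, for all $z\in V_s^*$, the ball $B_z$ with center $z$ and radius $c|f(z)|$ lies in $V_r^*$, and $\frac12|f(z)|\le|f|\le2|f(z)|$ on $B_z$.
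\end{lemma}
\begin{proof}
The set $V_r^*$ is the preimage of a sector in the right half-plane under a holomorphic function on a ball, which gives the first assertion. If $L$ is a Lipschitz constant for $f$ near $0$, then $|f(z')/f(z)-1|\le cL$ for $z'\in B_z$. So any sufficiently small $c$ will do.
\end{proof}

\subsubsection*{Functions with growth conditions}
Let $\cC^\md$ (resp.\ $\cC^\rd$) be the sheaf on $\Xf$ whose sections on $V$ are the smooth functions $u$ on $V^*$ with the following property: for each compact $Q\subset V$ lying over a chart and each real partial derivative $\partial^\gamma$,
\[
\partial^\gamma u=O(|f|^N)\ \text{ on } Q^*\quad\text{for some (resp.\ every) }N\in\Z .
\]
The holomorphic functions satisfying this for $\gamma=0$ form the usual sheaves $\cA^\md$ and $\cA^\rd$. From now on, $\star$ stands for $\md$ or $\rd$.

Cauchy's inequalities on the balls $B_z$ show that $\cA^\star$ is the kernel of $\dbar$ on $\cC^\star$. The sheaf $\cC^\star$ is a module over $\cC^\md$, which contains $\chi(z,f/|f|)$ for every smooth function $\chi$ on $X\times S^1$. It therefore admits partitions of unity and is c-soft.

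With $\Omega^\star=\varpi^{-1}\Omega_X\otimes_{\varpi^{-1}\cO_X}\cA^\star$, the de Rham complexes of the introduction are
\[
\DR^\star_{\Xf}(\cM)=\Omega^\star\Lt_\cR\varpi^{-1}\cM.
\]
Since $\DD_X\cM=\sHom_{\cD_X}(\cM,\cD_X)\otimes_{\cO_X}\Omega_X^{\otimes-1}[n]$ and $\cM$ locally has finite free resolutions, changing sides gives
\begin{equation}\label{eq:sol}
\DR^\rd_{\Xf}(\DD_X\cM)\simeq\sHom_\cR(\varpi^{-1}\cM,\cR)\Lt_\cR\cA^\rd[n]\simeq\sHom_\cR(\varpi^{-1}\cM,\cA^\rd)[n].
\end{equation}

\section{Dolbeault complexes with growth conditions}\label{sec:dolbeault}

We begin by moving the growth condition into a holomorphic factor.

\begin{lemma}\label{lem:factor}
Let $u$ be a germ at $p\in\partial\Xf$ of a form with coefficients in $\cC^\star$. For small $r$ one can write $u=hw$ on $V_r^*$, where $h\in\cA^\star(V_r)$ has no zeros on $V_r^*$, the form $w$ is smooth and bounded, and each derivative of $w$ is $O(|f|^{-N})$ on $V_r^*$ for some $N$.
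\end{lemma}
\begin{proof}
Choose $r$ so that $u$ is defined near the compact set $\overline{V_r}$. If $\star=\md$, take $h=f^{-N}$ with $N$ large.

Let $\star=\rd$, and let $\|\cdot\|_l$ be the $C^l$-norm on $V_r^*$. Set $w_0=u$ and, for $l\ge1$,
\[
w_l=\Big(1+\frac{a_l}{f}\Big)w_{l-1},\qquad\text{where } 0<a_l\le2^{-l}\ \text{ and }\ a_l\|w_{l-1}/f\|_l\le2^{-l}.
\]
Such an $a_l$ exists, because $w_{l-1}/f$ has rapid decay near $\overline{V_r}$ and so has finite norm. Since $\|w_l-w_{l-1}\|_l\le2^{-l}$, the $w_l$ converge to a smooth form $w$ that is bounded together with each of its derivatives. We have $w=gu$, where the product $g=\prod_{l\ge1}(1+a_l/f)$ converges locally uniformly on $V_r^*$. As $\operatorname{Re}f>0$, each factor satisfies $|1+a_l/f|\ge\max(1,a_l/|f|)$. Hence $|g|\ge a_1\cdots a_N|f|^{-N}$ for every $N$, and $h=1/g$ has rapid decay.
\end{proof}

We need two classical results. The first is H\"ormander's theorem \cite[Theorem 2.2.3]{Hor65}: on a bounded pseudoconvex open subset of $\C^n$, a $\dbar$-closed $L^2$ form of type $(0,q)$ with $q\ge1$ is $\dbar$ of an $L^2$ form. The second is the interior estimate for the Laplacian: for a smooth function $v$ on a ball $B\subset\C^n$ with center $z$ and radius $\rho\le1$,
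\begin{equation}\label{eq:elliptic}
|\partial^\gamma v(z)|\le C_\gamma\,\rho^{-|\gamma|-n}\big(\|v\|_{L^2(B)}+\|\Delta v\|_{C^{|\gamma|}(B)}\big).
\end{equation}
It follows from the case $\rho=1$ by rescaling.

\begin{prop}\label{prop:dolbeault}
The complex $(\cC^{\star,(0,\bullet)},\dbar)$ is a resolution of $\cA^\star$ by c-soft $\cR$-modules.
\end{prop}
\begin{proof}
Only exactness in degrees $q\ge1$ at a point $p\in\partial\Xf$ remains to be shown. Let $u$ be a $\dbar$-closed germ of type $(0,q)$, and write $u=hw$ as in Lemma~\ref{lem:factor}. Then $w$ is bounded and $\dbar$-closed on the pseudoconvex set $V_r^*$, so $w=\dbar v$ for an $L^2$ form $v$.

Subtract from $v$ its orthogonal projection to the closed subspace of $\dbar$-closed $L^2$ forms. Then $v$ is orthogonal to $\dbar\psi$ for every test form $\psi$. In other words $\vartheta v=0$, where $\vartheta$ is the formal adjoint of $\dbar$. Hence
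\[
(\dbar\vartheta+\vartheta\dbar)v=\vartheta w .
\]
The operator on the left acts on each coefficient as a nonzero constant times $\Delta$, so $v$ is smooth. For $s<r$, apply \eqref{eq:elliptic} on the balls $B_z$ of Lemma~\ref{lem:sector}. It shows that each derivative of $v$ is $O(|f|^{-N})$ on $V_s^*$ for some $N$. Thus $v$ has coefficients in $\cC^\md$. Consequently $hv$ has coefficients in $\cC^\star$, and $\dbar(hv)=u$.
\end{proof}

\section{Moderate growth de Rham complexes and enhanced ind-sheaves}\label{sec:moderate}

Consider the functor from $\Der(\mathrm{I}\C_X)$ to $\Der(\C_{\Xf})$ given by
\[
\Phi(G)=\alpha\,\RR\tj_*j^{-1}G\simeq\alpha\,\RIhom(\C_{X^*},\varpi^{-1}G).
\]
The same formula takes complexes of ind-sheaves of $\cD_X$-modules to complexes of $\cR$-modules. By adjunction, $\RG(V;\RR\tj_*j^{-1}G)\simeq\RG(V^*;G)$ for $V\subset\Xf$ open. So \eqref{eq:alpha} gives
\begin{equation}\label{eq:stalk}
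H^l(\Phi G)_p\simeq\varinjlim_{r\to0}H^l(V_r^*;G).
\end{equation}
Let $\Db^\md=H^0\Phi(\Db^\tp)$. This is the sheaf associated with $V\mapsto\Db^\tp(V^*)$, where $V\Subset\Xf$ is open and subanalytic.

\begin{lemma}\label{lem:Phi}
In $\Der(\cR)$ one has $\cA^\md\simeq\Phi(\cO^\tp_X)\simeq\Db^{\md,(0,\bullet)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:stalk} and (T), the objects $\Phi(\cC^{\infty,\tp})$ and $\Phi(\Db^\tp)$ are concentrated in degree $0$. Hence $\Phi(\cO_X^\tp)$ can be computed term by term from either Dolbeault complex. This gives the second isomorphism.

For the first, by Proposition~\ref{prop:dolbeault} it suffices to show that the subsheaves $H^0\Phi(\cC^{\infty,\tp})$ and $\cC^\md$ of $\tj_*\cC^\infty_{X^*}$ have the same stalk at each $p\in\partial\Xf$. Put $\delta=\dist(\cdot,X\setminus V_r^*)$. On $V_r^*$ we have $\delta^m\le C|f|$ by \eqref{eq:loj}, so a section of $\cC^\md$ near $\overline{V_r}$ is tempered on $V_r^*$. On $V_s^*$, $s<r$, we have $\delta\ge c|f|$ by Lemma~\ref{lem:sector}, so a tempered function on $V_r^*$ lies in $\cC^\md(V_s)$.
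\end{proof}

\begin{prop}\label{prop:mod}
If $\cM\in\Dhol$ and $K=\DR^\EE_X(\cM)$, then $K^{\md\,f}\simeq\DR^\md_{\Xf}(\cM)$, functorially in $\cM$. In particular, $\DR^\md_{\Xf}(\cM)$ is $\R$-constructible.
\end{prop}
\begin{proof}
We have
\[
K^{\md\,f}\simeq\Phi(\Ish K)\simeq\Phi(\Omega_X^\tp\Lt_{\cD_X}\cM)\xleftarrow{\ \sim\ }\Phi(\Omega^\tp_X)\Lt_\cR\varpi^{-1}\cM\simeq\Omega^\md\Lt_\cR\varpi^{-1}\cM .
\]
The first two isomorphisms are (E2) and (E3), and the last is Lemma~\ref{lem:Phi}. The arrow is the canonical morphism (cf.\ \cite[Theorem 5.6.1]{KS01}). It is invertible when $\cM$ is replaced by $\cD_X$, hence for every $\cM$ that locally has a finite free resolution. Constructibility follows from (E1)--(E3).
\end{proof}

The same formalism gives a finiteness statement, known from \cite{KS16}, that we use below.

\begin{lemma}\label{lem:finite}
If $U\Subset X$ is open and subanalytic and $\cM\in\Dhol$, then $\RG(U;\DR^\tp_X(\cM))$ has finite-dimensional cohomology.
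\end{lemma}
\begin{proof}
Let $i\colon(U,X)\to X$ be the inclusion. By (E1)--(E3), the complex
\[
\alpha\,\RIhom(\C_U,\DR^\tp_X(\cM))\simeq\sh(\EE i_*\EE i^{-1}\DR^\EE_X(\cM))
\]
is $\R$-constructible. Its support is compact, so its global cohomology is finite-dimensional. By \eqref{eq:alpha}, this is the cohomology in question.
\end{proof}

\section{Duality and rapid decay de Rham complexes}\label{sec:duality}

\subsection{Flat functions and complexes of Fr\'echet spaces}
We write $E^\vee$ for the algebraic dual of a vector space, and $E'\subset E^\vee$ for the continuous dual of a Fr\'echet space.

For $U\Subset X$ open and subanalytic, let $\cS(U)$ be the space of smooth functions on $X$ that are flat (vanish to infinite order) on $X\setminus U$. It is closed in $C^\infty(X)$, hence a Fr\'echet space. By Hahn--Banach, every element of $\cS(U)'$ comes from a compactly supported distribution on $X$. Such a distribution kills $\cS(U)$ if and only if it vanishes on $U$ (\cite[Theorem 2.3.3]{Hor83}). For forms, this gives the well-known identification (cf.\ \cite[Proposition 2.2]{KS96})
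\begin{equation}\label{eq:dualS}
\cS^{(0,q)}(U)'=\Db^{\tp,(n,n-q)}(U).
\end{equation}
By integration by parts, the right action of $\cD_X$ on these currents is the transpose of its left action on $(0,q)$-forms, and the two operators $\dbar$ are transposes of each other up to the usual signs.

\begin{lemma}\label{lem:flat}
If $V\Subset W$ are subanalytic open subsets of $\Xf$, then
\[
\Gamma_c(V;\cC^\rd)\subset\cS(V^*)\subset\Gamma_c(W;\cC^\rd).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:loj}, Taylor's formula and the properness of $\varpi$, extension by zero identifies the global sections of $\cC^\rd$ with the smooth functions on $X$ that are flat on $D$. A section supported in $V$ also vanishes near every point of $X^*\setminus V^*$, so it lies in $\cS(V^*)$. An element of $\cS(V^*)$ is flat on $D$, and the section it defines is supported in the compact set $\overline V\subset W$.
\end{proof}

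Recall the closed range theorem \cite[IV.7.7]{Sch71}: a continuous linear map $T$ between Fr\'echet spaces has closed range if and only if its transpose $T'$ has weak-$*$ closed range, and in that case $\im T'=(\ker T)^\perp$.

\begin{lemma}\label{lem:frechet}
Let $(E,d)$ be a complex of Fr\'echet spaces with continuous differentials. If $E'$ has finite-dimensional cohomology, then the inclusion $E'\to E^\vee$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Fix $l$. The space of cocycles $Z=(\im d^{l-1})^\perp\subset(E^l)'$ is weak-$*$ closed. Choose $\lambda_1,\dots,\lambda_b\in Z$ spanning it modulo $\im(d^l)'$. The transpose of
\[
T=(d^l,\lambda_1,\dots,\lambda_b)\colon E^l\to E^{l+1}\oplus\C^b
\]
has range $Z$, so $\im T$ is closed. Adding a finite-dimensional subspace preserves closedness, so $\im T+\C^b=\im d^l\oplus\C^b$ is closed. Thus every $d^l$ has closed range.

It follows that $H^l(E)$ is a Fr\'echet space. The restriction map $H^{-l}(E')\to H^l(E)'$ is surjective by Hahn--Banach, and injective because $\im(d^l)'=(\ker d^l)^\perp$. So $H^l(E)$ has a finite-dimensional dual and is itself finite-dimensional. Therefore $H^l(E)'=H^l(E)^\vee=H^{-l}(E^\vee)$.
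\end{proof}

\subsection{Sabbah's conjecture}
Write $\VD=\VD_{\Xf}$. If $F$ is a bounded complex of c-soft sheaves on $\Xf$, then $\VD F$ is represented by the complex of sheaves $V\mapsto\Gamma_c(V;F)^\vee$, compatibly with any action of a sheaf of $\C$-algebras on $F$ (see \cite[\S3.1]{KS90}). By Proposition~\ref{prop:dolbeault}, we may compute $\VD\cA^\rd$ in this way from $\cC^{\rd,(0,\bullet)}$.

For $V\Subset\Xf$ open and subanalytic, \eqref{eq:dualS} and Lemma~\ref{lem:flat} give restriction maps
\begin{equation}\label{eq:restriction}
\Db^{\tp,(n,\bullet)}(V^*)[n]=\cS^{(0,\bullet)}(V^*)'\longrightarrow\Gamma_c(V;\cC^{\rd,(0,\bullet)})^\vee .
\end{equation}
They commute with shrinking $V$ and with the right action of $\cD_X$. By Lemma~\ref{lem:Phi}, the associated map of complexes of sheaves is a morphism $\Omega^\md[n]\to\VD\cA^\rd$ in $\Der(\cR^{\mathrm{op}})$. Tensoring with $\varpi^{-1}\cM[-n]$, we obtain a morphism, functorial in $\cM\in\Dhol$,
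\begin{equation}\label{eq:morphism}
\DR^\md_{\Xf}(\cM)\longrightarrow(\VD\cA^\rd)\Lt_\cR\varpi^{-1}\cM[-n]\simeq\VD\,\DR^\rd_{\Xf}(\DD_X\cM).
\end{equation}
The isomorphism combines \eqref{eq:sol} with the evaluation morphism
\[
(\VD\cA^\rd)\Lt_\cR\varpi^{-1}\cM\longrightarrow\VD\,\sHom_\cR(\varpi^{-1}\cM,\cA^\rd),
\]
which is invertible because $\cM$ locally has finite free resolutions.

\begin{prop}\label{prop:iso}
The morphism \eqref{eq:morphism} is an isomorphism.
\end{prop}
\begin{proof}
Fix $p\in\Xf$. Near $\varpi(p)$, represent $\cM$ by a bounded complex $\cL$ of free $\cD_X$-modules of finite rank. For small $r$, the matrices of differential operators defining $\cL$ act continuously on the spaces $\cS^{(0,q)}(V_r^*)$ and commute with $\dbar$. We can therefore form the total complex
\[
E_r=\mathrm{Hom}_{\cD}\big(\cL,\cS^{(0,\bullet)}(V_r^*)\big),
\]
whose terms are finite direct sums of these Fr\'echet spaces. By \eqref{eq:dualS} and (T),
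\[
E_r'=\Db^{\tp,(n,\bullet)}(V_r^*)\otimes_{\cD}\cL\,[n]\simeq\RG(V_r^*;\DR^\tp_X(\cM))[n].
\]
Lemmas~\ref{lem:finite} and \ref{lem:frechet} show that $E_r'\to E_r^\vee$ is a quasi-isomorphism.

By Lemma~\ref{lem:flat}, the systems $\cS(V_r^*)$ and $\Gamma_c(V_r;\cC^\rd)$ are interlaced, so their algebraic duals have the same inductive limit as $r\to0$. In view of \eqref{eq:restriction}, the stalk of \eqref{eq:morphism} at $p$ is thus the map
\[
\varinjlim_{r\to0}E_r'[-n]\longrightarrow\varinjlim_{r\to0}E_r^\vee[-n].
\]
It is a quasi-isomorphism, since filtered inductive limits are exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Let $F=\DR^\rd_{\Xf}(\DD_X\cM)$. By Propositions~\ref{prop:iso} and \ref{prop:mod}, the complex $\VD F\simeq\DR^\md_{\Xf}(\cM)$ is $\R$-constructible. It remains to show that the biduality morphism $\eta_F\colon F\to\VD\VD F$ is invertible.

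We have $\VD(\eta_F)\circ\eta_{\VD F}=\mathrm{id}$, and $\eta_{\VD F}$ is invertible by constructibility. So the cone $G$ of $\eta_F$ satisfies $\VD G=0$. This means that $\RG_c(V;G)=0$ for every open $V$. Taking $V=\Xf$ and $V=\Xf\setminus\{p\}$ gives $G_p=0$ for every $p$.
\end{proof}

\subsection{The rapid decay object}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The morphisms $j$ and $\tj$ are semiproper, so both functors preserve $\R$-constructibility, over any field, by (E1) and (E2). Let $K=\DR^\EE_X(\cM)$. The moderate growth formula is Proposition~\ref{prop:mod}. Using $\cM\simeq\DD_X\DD_X\cM$, we finally obtain functorial isomorphisms
\begin{align*}
\DR^\rd_{\Xf}(\cM)&\simeq\VD\,\DR^\md_{\Xf}(\DD_X\cM)&&\text{by Theorem~\ref{thm:duality},}\\
&\simeq\VD\,\sh(\EE\tj_*\EE j^{-1}\VD^\EE K)&&\text{by Proposition~\ref{prop:mod} and (E3),}\\
&\simeq\sh(\EE\tj_{!!}\EE j^{-1}K)&&\text{by (E2), (E1) and }\EE j^!\simeq\EE j^{-1}.
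\end{align*}
The last object is $K^{\rd\,f}$.
\end{proof}

\begin{thebibliography}{Moc14}

\bibitem[BE04]{BE04} S.~Bloch and H.~Esnault, \emph{Homology for irregular connections}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 357--371.

\bibitem[DK16]{DK16} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann--Hilbert correspondence for holonomic D-modules}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 69--197.

\bibitem[DK19]{DK19} A.~D'Agnolo and M.~Kashiwara, \emph{Enhanced perversities}, J. Reine Angew. Math. \textbf{751} (2019), 185--241.

\bibitem[DK20]{DK20} A.~D'Agnolo and M.~Kashiwara, \emph{Enhanced nearby and vanishing cycles in dimension one and Fourier transform}, arXiv:2002.11341.

\bibitem[DK21]{DK21} A.~D'Agnolo and M.~Kashiwara, \emph{On a topological counterpart of regularization for holonomic $\cD$-modules}, J. \'Ec. polytech. Math. \textbf{8} (2021), 27--55.

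\bibitem[DM78]{DM78} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978).

\bibitem[HH25]{HH25} B.~Hepler and A.~Hohl, \emph{Moderate growth and rapid decay nearby cycles via enhanced ind-sheaves}, Publ. Res. Inst. Math. Sci. (2025), arXiv:2206.06095.

\bibitem[Hie09]{Hie09} M.~Hien, \emph{Periods for flat algebraic connections}, Invent. Math. \textbf{178} (2009), 1--22.

\bibitem[H\"or65]{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[H\"or83]{Hor83} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Grundlehren Math. Wiss. 256, Springer, 1983.

\bibitem[Kas84]{Kas84} M.~Kashiwara, \emph{The Riemann--Hilbert problem for holonomic systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 319--365.

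\bibitem[Kas03]{Kas03} M.~Kashiwara, \emph{D-modules and microlocal calculus}, Transl. Math. Monogr. 217, Amer. Math. Soc., 2003.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KS96]{KS96} M.~Kashiwara and P.~Schapira, \emph{Moderate and formal cohomology associated with constructible sheaves}, M\'em. Soc. Math. Fr. \textbf{64} (1996).

\bibitem[KS01]{KS01} M.~Kashiwara and P.~Schapira, \emph{Ind-sheaves}, Ast\'erisque \textbf{271} (2001).

\bibitem[KS16]{KS16} M.~Kashiwara and P.~Schapira, \emph{Regular and irregular holonomic D-modules}, London Math. Soc. Lecture Note Ser. 433, Cambridge Univ. Press, 2016.

\bibitem[Meb84]{Meb84} Z.~Mebkhout, \emph{Une \'equivalence de cat\'egories}, Compositio Math. \textbf{51} (1984), 51--62.

\bibitem[Moc14]{Moc14} T.~Mochizuki, \emph{Holonomic $\cD$-modules with Betti structure}, M\'em. Soc. Math. Fr. \textbf{138--139} (2014).

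\bibitem[Sab00]{Sab00} C.~Sabbah, \emph{\'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension 2}, Ast\'erisque \textbf{263} (2000).

\bibitem[Sab26]{Sab26} C.~Sabbah, \emph{Moderate and rapid-decay nearby cycles for holonomic $\cD$-modules}, arXiv:2608.10782.

\bibitem[Sch71]{Sch71} H.~H.~Schaefer, \emph{Topological vector spaces}, Grad. Texts in Math. 3, Springer, 1971.

\bibitem[Sch20]{Sch20} P.~Schapira, \emph{Vanishing of temperate cohomology on complex manifolds}, arXiv:2003.11361.

\bibitem[Ser55]{Ser55} J.-P.~Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

\bibitem[Sko20]{Sko20} H.~Skoda, \emph{A Dolbeault lemma for temperate currents}, arXiv:2003.11437.

\end{thebibliography}

\end{document}
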